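\documentclass[10pt, oneside]{amsart}
\usepackage[hscale=0.8, top=0.8in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}

\newcommand{\arr}{\longrightarrow}
\newcommand{\bs}{{\scriptscriptstyle\blacksquare}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
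\newcommand{\nuc}{\mathrm{Nuc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Solid}{\mathrm{Solid}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Ga}{\Gamma}
\newcommand{\lc}{{}^{\wedge}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\uJ}{\underline{J}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uhom}{\underline{Hom}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}

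\title{Continuity for localizing invariants of solid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Efimov's continuity theorem from adic rings to all connective solid rings whose module of null sequences is nuclear, and we identify topological Hochschild homology of nuclear modules over such a ring with solid topological Hochschild homology. As applications, we compute the localizing motives of the Beilinson--Parshin adeles and recover Parshin's topological K-groups of a higher local field of characteristic $p$ from its category of nuclear modules.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a solid commutative ring. Clausen and Scholze attach to it a dualizable category $\nuc(R)$ of nuclear modules, whose localizing invariants are supposed to take the topology of $R$ into account. The main evidence for this is Efimov's continuity theorem \cite{E2}: for an ideal $I$ in a discrete noetherian ring $A$,
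\[
K(\nuc(A^\wedge_I)) \;\simeq\; \lim_n K(A/I^n) \;.
\]
That theorem handles a single completion of a discrete ring. Many rings of interest are built by completing, localizing, and completing again. Examples are $B^+_{\mathrm{dR}}$, the higher local fields $\FF_q((t_1))\ldots((t_n))$, and the Beilinson--Parshin adelic rings
\begin{equation}\label{eq-adeles}
L_{k_0}\ldots L_{k_m} A \;\simeq\; \prod_{\dim A/\p_m = k_m} \lc\Bigl(\ldots \prod_{\substack{\p_1 \supset \p_2 \\ \dim A/\p_1 = k_1}} \lc\Bigl( \prod_{\substack{\p_0 \supset \p_1 \\ \dim A/\p_0 = k_0}} \lc A_{\p_0} \Bigr)_{\p_1} \ldots \Bigr)_{\p_m}
\end{equation}
of a ring $A$ of finite type over $\Z$. Here $\lc(-)_\p$ is localization at $\p$ followed by completion, and all operations are performed in solid modules, see \cite{BrK}. Konovalov \cite{Kon} proved that localizing invariants of nuclear modules satisfy descent along the cube formed by these rings. He did not compute the terms of the cube, and he left open whether they agree with the terms of the adelic cube constructed by Kim \cite{Kim1} inside dualizable categories.

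In this paper, we work with an arbitrary solid ring $R$ whose module of null sequences is nuclear, in the sense of section \ref{sssec-admissible}. We call such rings \emph{admissible}. Connective admissible rings include the discrete ones and are closed under localizations, completions and countable products. Our main result, Theorem \ref{thm-main}, says that the universal finitary localizing invariant $\U_A$ of $A$-linear categories respects the last two operations:
\[
\U_A\Bigl(\nuc\Bigl(\prod_n R_n\Bigr)\Bigr) \;\simeq\; \prod_n \U_A(\nuc(R_n)) \;, \qquad \U_A(\nuc(R^\wedge_I)) \;\simeq\; \lim_n\, \U_A(\nuc(R\otimes_A A/I^n))
\]
for connective admissible $A$-algebras $R_n$ and $R$. The same holds for $K$, $\THH$ and $\TC$. For $R = A$ we get a new proof of Efimov's theorem, which does not use inverse limits of dualizable categories. We also prove, for every admissible ring and with no completeness or connectivity hypothesis, that
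\[
\THH(\nuc(R)) \;\simeq\; \Ga\bigl(R\otimes_{R\otimes R} R\bigr) \;,
\]
where the tensor products are solid and $\Ga$ is the underlying spectrum, see Theorem \ref{thm-thh}. This is an automatic continuity statement, since the definition of the left hand side uses only the abstract category $\nuc(R)$.

These theorems determine the terms of the adelic cube. The motive of $\nuc(L_{k_0}\ldots L_{k_m}A)$ is the formula (\ref{eq-adeles}) itself, evaluated on the unit of the category of $A$-linear motives. It agrees with the motive of Kim's category, which answers Konovalov's question for every finitary localizing invariant, see Theorem \ref{thm-adeles}. For the field $E = \FF_q((t_1))\ldots((t_n))$ of characteristic $p$, we obtain
\[
K_m(\nuc(E))/(p\text{-primary torsion}) \;\simeq\; K^{\tp}_m(E) \;\oplus\; \bigoplus_{j\ge 2} K_j(\FF_q)^{\oplus \binom{n}{m-j}} \;,
\]
where $K_m^\tp(E)$ is the topological Milnor K-group of Parshin's higher local class field theory \cite{Par}, see Theorem \ref{thm-local}. We identify the $p$-primary torsion with a sum of Nil groups, but we do not determine whether it vanishes for $n\ge 2$.

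The closest earlier results concern the completion of a discrete ring. In that case, the continuity theorem and the comparison between the two kinds of nuclear modules are Theorem 7.9 and Corollary 7.11 of \cite{E2}, and $\THH$ was computed by C\'ordova Fedeli \cite{Cor}. For the resulting statement about Tate rings see \cite{DYZ}, and for an intrinsic description of nuclear modules over adic rings see \cite{LLS}. There are also general continuity theorems for inverse limits formed in dualizable categories, see \cite{E2} and \cite{BM}. These apply to categories of the type used by Kim, which differ from those of Clausen--Scholze already for $\Z_p$.

Both of our main theorems are deduced from C\'ordova Fedeli's results on products of additive categories by an Eilenberg swindle. For continuity, a compatible system of relative classes over the rings $R/t^n$ is first assembled into one class over $\prod_\N R$. An excision argument from almost ring theory moves that class to the ring of convergent sequences, where it can be summed. The last step is modelled on the Clausen--Scholze definition of solid modules by the invertibility of $1-\text{shift}$ on null sequences \cite{AS}.

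\medskip
\noindent\textbf{Plan of the paper.} Section 2 collects what we need about solid tensor products, nuclear modules, and products of rings. Section 3 contains the two main theorems. Section 4 applies them to adeles and to higher local fields.

\ssec{Notation and conventions}

\sssec{} Categories are $\infty$-categories. Tensor products and completions are derived, and gradings are homological. The letter $A$ always denotes an ordinary commutative ring. For an ideal $I = (t_1,\ldots,t_r)\subset A$, we put
\[
A_n \;=\; A\otimes_{\Z[t_1,\ldots,t_r]} \Z[t_1,\ldots,t_r]/(t_1^n,\ldots,t_r^n) \;.
\]
If $A$ is noetherian, the towers of $A$-algebras $(A_n)$ and $(A/I^n)$ are pro-isomorphic.

\sssec{}\label{sssec-solid} We write $\Solid$ for the symmetric monoidal category of light solid spectra, and $P = \prod_\N \Sph$. We use the following standard facts, see \cite{AS}, \cite{Cor}. The object $P$ is a compact generator, and $\Hom(P,-)$ is t-exact. We have $P\otimes P\simeq \prod_{\N\times\N}\Sph$, $\uhom(P,\Sph)\simeq\bigoplus_\N\Sph$, and $P\otimes\Z\simeq\prod_\N\Z$. Modules over $\Z$ in $\Solid$ form the derived category of solid abelian groups. In particular, products in $\Solid$ are t-exact and distribute over filtered colimits.

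We put $\Ga = \Hom(\Sph,-)$ and $c_0 = \uhom(P,-)$. Both functors are t-exact and preserve limits and colimits. Spectra are regarded as discrete objects of $\Solid$.

\sssec{} A solid ring is a commutative algebra $R$ in $\Solid$. Its category of modules is $D(R)$, with compact generator $P_R = P\otimes R$. For an associative ring spectrum $B$, we write $\Mod_B$ for right $B$-modules in spectra. Hochschild homology formed inside $\Solid$ is denoted by $\THH^\bs$, or by $\HH^\bs(-/A)$ in the relative case.

\sssec{}\label{sssec-motives} Localizing invariants are extended to dualizable categories as in \cite{E1}. We write $\U_A$ for the universal finitary localizing invariant of $A$-linear dualizable categories, and $\Mot_A$ for its target. The functor $\U_A$ is symmetric monoidal, and $K = \Hom(1,\U_A(-))$. We use two theorems from section 4 of \cite{E3}.
\begin{enumerate}
\item The functor $\U_A$ commutes with products, both of small stable categories and of dualizable categories.
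\item If $\cT$ is proper and $\omega_1$-compact over $A$, for instance the category of $I$-torsion $A$-modules, then $\U_A(\uhom^\dual_A(\cT,\CC))\to\uhom(\U_A(\cT),\U_A(\CC))$ is an isomorphism for every dualizable $\CC$.
\end{enumerate}
They are needed only for the statements about motives. For K-theory, the analog of (1) for small categories is proved in \cite{KW}.

\section{Preliminaries}

Most of the statements in this section are known in some form. We prove them in the generality in which they will be used.

\ssec{} We begin with two compatibilities between the solid tensor product and limits. Both go back to Clausen and Scholze; for the second, compare Proposition 2.12.10 of \cite{Mann} and Appendix A of \cite{BrK}.

\begin{lemma}\label{lem-prod-tensor}
Let $R_n$, $n\in\N$, be connective solid rings, and let $M_n$, $N_n$ be connective $R_n$-modules. Then
\[
P\otimes\prod_n N_n\;\simeq\;\prod_n (P\otimes N_n) \;, \qquad \Bigl(\prod_n M_n\Bigr)\otimes_{\prod R_n}\Bigl(\prod_n N_n\Bigr)\;\simeq\;\prod_n (M_n\otimes_{R_n}N_n) \;.
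\]
\end{lemma}
\begin{proof}
The cofiber of the first comparison map is connective and is exact in the family $(N_n)$. Every connective object receives a map with connective fiber from a nonempty direct sum of copies of $P$. If the cofiber vanishes for families of such sums, it is therefore $j$-connective for all $j$ in general. By distributivity, we may assume that the sums are finite, hence isomorphic to $P$. In that case the claim is in section \ref{sssec-solid}. The same argument reduces the second claim to the case $M_n = P\otimes R_n$, where it follows from the first.
\end{proof}

\begin{lemma}\label{lem-complete-tensor}
Let $R$ be either a connective $t$-complete solid $\Z[t]$-algebra, or an ordinary $\Z[t]$-algebra of finite type. If $M, N\in D(R)$ are connective and $t$-complete, then so is $M\otimes_R N$.
\end{lemma}
\begin{proof}
Completeness is tested on homotopy groups, so it passes to geometric realizations of connective modules. Suppose first that $R = \Z[t]$. Using resolutions, we may assume $M = (\bigoplus_{i\in X}P_\Z)[[t]]$ and $N = (\bigoplus_{j\in Y}P_\Z)[[t]]$. Call a function $a\colon X\to\N\cup\{\infty\}$ proper if the sets $\{a\le n\}$, $n\in\N$, are finite. By distributivity, $M = \colim_a\prod_i t^{a_i}P_\Z[[t]]$, with $a$ running over proper functions and $t^\infty = 0$. Hence
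\[
M\otimes_{\Z[t]}N\;\simeq\;\colim_{a,b}\prod_{i,j}t^{a_i+b_j}(P\otimes P_\Z)[[t]] \;.
\]
A proper function $c$ on $X\times Y$ satisfies $c_{ij}\ge a_i+b_j$ for the proper functions $a_i = \lfloor\min_j c_{ij}/2\rfloor$ and $b_j = \lfloor\min_i c_{ij}/2\rfloor$. So the colimit is $(\bigoplus_{X\times Y}P\otimes P_\Z)[[t]]$, which is complete.

For complete $R$, apply this to the terms of the bar construction over $\Z[t]$. For $R$ of finite type, write $M\otimes_R N = (M\otimes_{\Z[t]}N)\otimes_{R\otimes_{\Z[t]}R}R$ and use that $R$ is almost perfect over $R\otimes_{\Z[t]}R$.
\end{proof}

\ssec{Admissible rings}

\sssec{}\label{sssec-admissible} For a solid ring $R$ and $M\in D(R)$, there is a natural map
\begin{equation}\label{eq-nuc-map}
M\otimes_R c_0R\;\arr\; c_0M \;.
\end{equation}
The module $M$ is nuclear if this map becomes an isomorphism after applying $\Ga$, see Lecture 8 of \cite{CS}. We call $R$ \emph{admissible} if (\ref{eq-nuc-map}) is an isomorphism for $M = c_0R$, that is, if
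\[
c_0R\otimes_R c_0R\;\simeq\;\uhom(P\otimes P,R) \;.
\]
This is the condition studied in section 1.5 of \cite{E2} and in section 2 of \cite{Kon}.

\sssec{}\label{sssec-calkin} Let $\uB_R = \uhom_R(P_R,P_R)$, an associative algebra in $\Solid$. The right $\uB_R$-module $c_0R = \uhom_R(P_R,R)$ is a retract of $\uB_R$. Its endomorphism algebra is $R$ and its dual is $P_R$. Therefore $-\otimes_R c_0R$ embeds $D(R)$ into right $\uB_R$-modules, with $\Solid$-linear continuous right adjoint $-\otimes_{\uB_R}P_R$. The quotient is the category of modules over an algebra $\uQ_R$, and there is a fiber sequence of bimodules
\[
\uJ_R = P_R\otimes_R c_0R\;\arr\;\uB_R\;\arr\;\uQ_R \;,
\]
functorial in $R$. We denote its image under $\Ga$ by $J_R\to B_R\to Q_R$. One may think of these as trace-class operators, all operators, and the Calkin algebra. They are connective if $R$ is. The functor $h = \Hom_R(P_R,-)$ is an equivalence $D(R)\simeq\Mod_{B_R}$.

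\begin{proposition}[cf. \cite{E2}, section 1.5]\label{prop-nuc}
Let $R$ be admissible. Then $\nuc(R)$ is the localizing subcategory of $D(R)$ generated by $c_0R$, the map (\ref{eq-nuc-map}) is an isomorphism for all nuclear $M$, and
\begin{equation}\label{eq-calkin}
\nuc(R)\;\arr\;\Mod_{B_R}\;\arr\;\Mod_{Q_R}
\end{equation}
is a short exact sequence of dualizable categories.
\end{proposition}
\begin{proof}
We drop the subscript $R$ from $J$, $B$, $Q$. We have $h(M)\otimes_B J\simeq\Ga(M\otimes_R c_0R)$, since both sides preserve colimits and agree on $P_R$. Thus $M$ is nuclear if and only if $h(M)\otimes_B Q = 0$.

Let $\cN$ be the localizing subcategory generated by $c_0R$. By admissibility, (\ref{eq-nuc-map}) is an isomorphism on $\cN$, so $\cN\subseteq\nuc(R)$. We claim that the right $B$-module $J$ lies in $h(\cN)$. Naturally in $Y\in D(R)$, we have
\[
\Ga(P_R\otimes_R Y)\;\simeq\; h(Y)\otimes_B\Ga(P_R\otimes_R P_R) \;.
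\]
Take $Y = c_0R$. Then $h(Y) = \Hom_R(P_R\otimes_R P_R,R)$ has two commuting right actions of $B$, which are exchanged by the symmetry, and for either of them it is the module $h(c_0R)$. One action is used to form the tensor product, and the other induces the right action on $J$. The bar construction now proves the claim.

It follows that $h(M)\otimes_B J\in h(\cN)$ for all $M$, whence $\nuc(R) = \cN$. It also follows that $J\otimes_B Q = 0$. So $Q\otimes_B Q\simeq Q$, and $\Mod_B\to\Mod_Q$ is a localization with continuous right adjoint.
\end{proof}

\begin{proposition}\label{prop-closure}
\begin{enumerate}
\item If $R$ is admissible and $R'$ is a commutative $R$-algebra which is nuclear as a module, then $R'$ is admissible and $\nuc(R')$ is the category of $R'$-modules in $\nuc(R)$. In particular, discrete rings are admissible, and $\nuc(R\otimes_A A')\simeq\nuc(R)\otimes_A A'$ for an admissible $A$-algebra $R$ and a discrete $A$-algebra $A'$.
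\item A countable product of connective admissible rings is admissible.
\item If $R$ is a connective admissible $A$-algebra and $I\subset A$ is finitely generated, then $R^\wedge_I$ is connective and admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $c_0R'\simeq R'\otimes_R c_0R$, so for an $R'$-module the maps (\ref{eq-nuc-map}) over $R$ and over $R'$ coincide. Since $c_0R\otimes_R c_0R\simeq c_0R$, the category $\nuc(R)$ is closed under tensor products and contains $c_0R'$. For the last sentence, note that $\Sph$ is admissible.

(2) Apply Lemma \ref{lem-prod-tensor} to $M_n = N_n = c_0R_n$.

(3) We may assume $I = (t)$. Completion preserves connectivity. By Lemma \ref{lem-complete-tensor}, the map defining admissibility of $R^\wedge_t$ is a map of $t$-complete modules. Modulo $t$, it agrees with the corresponding map for $R$.
\end{proof}

For example, complete Tate rings, $B^+_{\mathrm{dR}}$, iterated Laurent series rings, $\Z((t))^\wedge_p[1/p]$, and the rings (\ref{eq-adeles}) are all admissible.

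\sssec{} Let $\Lambda$ be an ordinary commutative ring, and let $\m\in\Mod_\Lambda$ be the fiber of the map from $\Lambda$ to an idempotent $\Lambda$-algebra $\Lambda'$. For a $\Lambda$-linear dualizable category $\CC$, let $\CC_\m\subseteq\CC$ consist of the objects $M$ for which $\m\otimes_\Lambda M\to M$ is an isomorphism. Then $\CC_\m\to\CC\to\CC\otimes_\Lambda\Lambda'$ is a short exact sequence.

\begin{lemma}\label{lem-excision}
Let $R\to R'$ be a map of admissible $\Lambda$-algebras such that $\m\otimes_\Lambda R\to\m\otimes_\Lambda R'$ is an isomorphism. Then $\nuc(R)_\m\to\nuc(R')_\m$ is an equivalence.
\end{lemma}
\begin{proof}
For $M\in D(R)_\m$, the unit $M\to M\otimes_R R'$ is an isomorphism. As restriction of scalars is conservative, $D(R)_\m\simeq D(R')_\m$. This equivalence matches the generators $\m\otimes_\Lambda c_0R = c_0(\m\otimes_\Lambda R)$ and $\m\otimes_\Lambda c_0R' = c_0(\m\otimes_\Lambda R')$ of the two subcategories in question.
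\end{proof}

\ssec{Products of rings} Call an associative ring spectrum $B$ \emph{self-similar} if $B\simeq B\oplus B$ as right modules. The rings $B_R$ are self-similar because $P\simeq P\oplus P$. Any ring which receives a map from a self-similar ring is self-similar.

The next proposition is due to C\'ordova Fedeli \cite{Cor}, given the product theorems quoted in section \ref{sssec-motives}. We include an argument because we need the $A$-linear version.

\begin{proposition}\label{prop-products}
Let $B_n$, $n\in\N$, be connective self-similar ring spectra.
\begin{enumerate}
\item We have $K(\prod B_n)\simeq\prod K(B_n)$. If the $B_n$ are $A$-algebras, then $\U_A(\prod B_n)\simeq\prod\U_A(B_n)$.
\item For connective $B_n$-bimodules $N_n$, we have $\THH(\prod B_n;\prod N_n)\simeq\prod\THH(B_n;N_n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \cite{DM} and \cite{DGM}, there is a natural map $\Sigma^{-j-1}\widetilde K(B\oplus N[j])\to\THH(B;N)$ whose connectivity tends to infinity with $j$, uniformly in connective $B$ and $N$. So (2) follows from (1).

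Let $F$ be $K$ or $\U_A$, and let $\CC = \prod_n\Perf(B_n)$. Every finitely generated projective $B_n$-module is a retract of $B_n$. Hence $\Perf(\prod B_n)$ is the full subcategory $\CC^b\subset\CC$ of families with uniformly bounded Tor-amplitude. By section \ref{sssec-motives}, it suffices to show $F(\CC^b)\simeq F(\CC)$.

Let $\cG$ be the category of families of $\Z$-graded perfect modules $(G^n_k)$, finitely supported in $k$ for each $n$, such that for some $c$ all $G^n_k$ have amplitude in $[k-c,k+c]$. Let $\cF$ be the category of families of finitely filtered perfect modules $(\ldots\to X^n_k\to X^n_{k+1}\to\ldots)$ whose associated graded lies in $\cG$. The colimit functor $X\mapsto X_\infty$ from $\cF$ to $\CC$ is essentially surjective, because of cell filtrations. Let $\cF^0$ be its kernel.

For $X,Y\in\cF$, put $Y(j)_k = Y_{k+j}$. The cofiber of $Y\to Y(j)$ lies in $\cF^0$. The cofiber of $\Hom(X^n,Y^n(j))\to\Hom(X^n_\infty,Y^n_\infty)$ is a finite extension of the spectra $\Hom(\gr_kX^n,Y^n_\infty/Y^n_{k+j})$, so it is $(j+1-2c)$-connective, with $c$ independent of $n$. Thus $\colim_j\Hom_\cF(X,Y(j))\simeq\Hom_\CC(X_\infty,Y_\infty)$, which implies $\cF/\cF^0\simeq\CC$.

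Define $L\colon\cG\to\cF$ by $L(G)_k = \bigoplus_{i\le k}G_i$, and $Z\colon\cG\to\cF^0$ by $Z(G)_k = G_k$ with zero transition maps. They have retractions $\gr$ and $u\colon X\mapsto(X_k)_k$. The functor $u$ lands in $\cG$ because $X_k\simeq(X_\infty/X_k)[-1]$ on $\cF^0$. We claim that $F(L)$ and $F(Z)$ are isomorphisms. Since $F$ is finitary, we may restrict to families for which $\gr X^n$, respectively $uX^n$, is supported in a fixed finite interval depending on $n$. Truncation then gives, in the $n$-th component, a finite filtration $0 = \Phi_0\to\ldots\to\Phi_{r_n} = \id$ of the identity functor with associated graded $L\circ\gr$, respectively $Z\circ u$. The truncations are $X\mapsto(X_{\min(k,i)})_k$ on $\cF$, and replacing the terms $X_k$ with $k<i$ by zero on $\cF^0$. The componentwise sums $T = \bigoplus_{i=1}^{r_n}\Phi_i$ and $T' = \bigoplus_{i=1}^{r_n}\Phi_{i-1}$ are exact endofunctors. We have $T\simeq T'\oplus\id$, while the cofiber of the natural map $T'\to T$ is the associated graded. Additivity proves the claim.

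So $F(\CC)$ is the cofiber of the endomorphism of $F(\cG)$ induced by $\gr\circ Z = \id\oplus\sigma$, where $\sigma(G)_k = G_{k-1}[1]$. For a countable set $S$, let $\cG_S$ be the category of families $(H^n_i)_{i\in S}$ of uniformly bounded amplitude, finitely supported for each $n$. Then $\cG_{\mathrm{pt}} = \CC^b$, and $\cG\simeq\cG_\Z$ via $H_k = G_k[-k]$. Column-finite matrices of natural numbers define exact functors between the $\cG_S$. By additivity, $\Z[S]\mapsto F(\cG_S)$ extends to an additive functor from countable free abelian groups to the homotopy category. Applying it to the isomorphism
\[
\Z[x^{\pm1}]\oplus\Z\;\arr\;\Z[x^{\pm1}] \;, \qquad (f,a)\mapsto(1+x)f+a \;,
\]
we see that $F(\CC^b)$ maps isomorphically to the cofiber of $1+\sigma$.
\end{proof}

\section{The main theorems}

Let $F$ be one of the localizing invariants $\U_A$, $K$, $\THH$, $\TC$.

\begin{theorem}\label{thm-main}
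\begin{enumerate}
\item For a countable family of connective admissible $A$-algebras $R_n$, the map
\[
F\Bigl(\nuc\Bigl(\prod_n R_n\Bigr)\Bigr)\;\arr\;\prod_n F(\nuc(R_n))
\]
is an isomorphism.
\item For a connective admissible $A$-algebra $R$ and a finitely generated ideal $I\subset A$, the map
\[
F(\nuc(R^\wedge_I))\;\arr\;\lim_n F(\nuc(R\otimes_A A_n))
\]
is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-thh}
For every admissible solid ring $R$, there is a natural $S^1$-equivariant isomorphism
\[
\THH(\nuc(R))\;\simeq\;\Ga\,\THH^\bs(R) \;,
\]
compatible with the maps from $\THH(\Ga R)$.
\end{theorem}

The first claim of Theorem \ref{thm-main} follows quickly from section 2. We then show that any localizing invariant which satisfies the first claim also satisfies the second.

\ssec{Products} We have $B_R = \Hom(P,P\otimes R)$ and $J_R = \Ga(P\otimes c_0R)$. By Lemma \ref{lem-prod-tensor}, the functors $B$, $J$, and hence $Q$, commute with countable products of connective rings. For $\U_A$, $K$ and $\THH$, the first claim of Theorem \ref{thm-main} now follows from (\ref{eq-calkin}) and Proposition \ref{prop-products}. The case of $\TC$ follows from that of $\THH$, because uniformly bounded below products of cyclotomic spectra are computed on underlying spectra.

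\ssec{Completions} We may replace $R$ by $R^\wedge_I$. By treating the generators of $I$ one at a time, and using that the diagonal is cofinal in $\N^r$, we may assume that $I = (t)$. Write $R/t^k = R\otimes_A A_k$ and
\[
G_k\;=\;\fib\bigl(F(\nuc(R))\to F(\nuc(R/t^k))\bigr) \;.
\]
We have to prove that $\lim_k G_k = 0$.

\sssec{} For a countable free abelian group $V$, put $V\hot R = \uhom_\Z(\uhom_\Z(V,\Z),R)$. This is a lax symmetric monoidal functor of $V$, and $(\bigoplus_\N\Z)\hot R = c_0R$.

Let $C$ be the ring of eventually constant sequences $\N\to\Z$. It has evaluation maps $\ev_n\colon C\to\Z$ for $n\in\N\cup\{\infty\}$, and a shift endomorphism $s$ with $\ev_n\circ s = \ev_{n+1}$. Consider the $R$-algebras
\[
\Pi_0 = (C\otimes_\Z R)^\wedge_t\;\arr\; cR = C\hot R\;\arr\;\Pi = \prod_\N R \;.
\]
They consist of $t$-adically convergent sequences, convergent sequences, and all sequences. The first map exists because $cR$ is $t$-complete. The shift acts compatibly on all three. The rings $\Pi_0$ and $\Pi$ are admissible by Proposition \ref{prop-closure}, and we will see that $cR$ is too.

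\sssec{} These three rings are algebras over the ordinary ring $\Lambda = C[[t]]$ of $t$-adically convergent sequences in $\Z[[t]]$. Let $\m\subset\Lambda$ be the ideal of sequences which tend to zero, and let $\tau = (t^n)_n\in\m$. For an admissible $\Pi_0$-algebra $R'$ and an ideal $\fa\subset\Lambda$, put
\[
G(R';\fa)\;=\;\fib\bigl(F(\nuc(R'))\to F(\nuc(R')\otimes_\Lambda\Lambda/\fa)\bigr) \;.
\]
The ideals $\tau^2\Lambda\subset\tau\m$ and $t^k\Lambda$ are stable under $s$, and $s^k(\tau\m)\subset t^k\Lambda$.

\begin{proposition}\label{prop-key}
\begin{enumerate}
\item For every admissible $A$-algebra $R$, the ring $cR$ is admissible, and $1-s$ acts invertibly on the fiber of
\[
\ev_\infty\colon F(\nuc(cR))\;\arr\; F(\nuc(R)) \;.
\]
\item The map $G(\Pi_0;\tau\m)\to G(\Pi;\tau\m)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\sssec{Proof of Theorem \ref{thm-main}}
We assume the proposition for now. Since $\tau$ is not a zero divisor, $\Pi\otimes_\Lambda\Lambda/\tau^2\simeq\prod_n R/t^{2n}$. By the first claim of the theorem and Proposition \ref{prop-key}(2), we get an $s$-equivariant map
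\[
\gamma\colon\prod_n G_{2n}\;\simeq\; G(\Pi;\tau^2\Lambda)\;\arr\; G(\Pi;\tau\m)\;\simeq\; G(\Pi_0;\tau\m) \;.
\]
On the source, $s$ acts through the transition maps $G_{2n+2}\to G_{2n}$. The endomorphism $s^k$, followed by $\Pi_0\to cR$, gives $s$-equivariant maps
\[
\alpha_k\colon G(\Pi_0;\tau\m)\;\arr\; G(cR;t^k\Lambda) \;.
\]

Fix an object $x$ of the target category of $F$, and apply $\pi_0\Hom(x,-)$. Let $g_k$ be the group obtained from $G_k$, and let
\[
H_k\;=\;\ker\bigl(\ev_\infty\colon\pi_0\Hom(x,G(cR;t^k\Lambda))\to g_k\bigr) \;.
\]
The map $\ev_\infty$ is split, and $cR/t^k\simeq c(R/t^k)$. So Proposition \ref{prop-key}(1), applied to $R$ and to $R/t^k$, shows that $1-s$ is bijective on $H_k$. Since $\ev_\infty(\m) = 0$, the map $\alpha_k$ lands in $H_k$. Denote all transition maps by $\rho$. By construction, for $z = (z_n)\in\prod_n g_{2n}$,
\[
\rho\,\alpha_{k+1} = s\,\alpha_k \;, \qquad \ev_0\,\alpha_k\gamma(z) = \rho(z_k)\in g_k \;.
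\]

If $z\in\lim_n g_{2n}$, then $z$ is fixed by $s$. So $\alpha_k\gamma(z)\in H_k$ is fixed by $s$ and therefore vanishes. Hence $\rho(z_k) = 0$ in $g_k$ for all $k$. For an arbitrary $z$, put
\[
y_k\;=\;\ev_0\,(1-s)^{-1}\alpha_k\gamma(z)\;\in\; g_k \;.
\]
Then $y_k-\rho(y_{k+1}) = \ev_0\,\alpha_k\gamma(z) = \rho(z_k)$.

We have shown that the map of towers $(g_{2k})\to(g_k)$ induces zero on both $\lim$ and $\lim^1$. It is also a pro-isomorphism, so $\lim g_k = \lim^1 g_k = 0$. As $x$ is arbitrary, the Milnor sequence gives $\lim_k G_k = 0$. \qed

\begin{corollary}
Let $R$ be a connective admissible $I$-complete $A$-algebra. Then the fiber of the integral cyclotomic trace $K\to\TC$ takes the same value on $\nuc(R)$ and on $\nuc(R\otimes_A A_1)$.
\end{corollary}
\begin{proof}
By (\ref{eq-calkin}) and the Dundas--Goodwillie--McCarthy theorem \cite{DGM} for the rings $B_R\otimes_A A_n$ and $Q_R\otimes_A A_n$, the value on $\nuc(R\otimes_A A_n)$ does not depend on $n\ge1$. Now apply Theorem \ref{thm-main}.
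\end{proof}

\ssec{Proof of Proposition \ref{prop-key}} The first claim will be transported from the case $R = \Z$ by means of the following lemma.

\begin{lemma}\label{lem-transport}
For an admissible $\Z$-algebra $R$, the functor $V\mapsto V\hot R$ from countable free abelian groups to $\nuc(R)$ is symmetric monoidal. If $W$ and $W'$ are $C$-modules such that $W$, $W'$ and the derived tensor product $W\otimes_C W'$ are countable free abelian groups, then
\[
(W\hot R)\otimes_{cR}(W'\hot R)\;\simeq\;(W\otimes_C W')\hot R \;.
\]
\end{lemma}
\begin{proof}
The first statement is the definition of admissibility. The bar construction $W\otimes_\Z C^{\otimes\bullet}\otimes_\Z W'$ is a resolution of a free abelian group by countable free abelian groups. Its augmentation is therefore a simplicial homotopy equivalence, and it remains one after applying $-\hot R$.
\end{proof}

\sssec{The first claim} The algebra $cR$ is nuclear over $R$. So it is admissible, and $\nuc(cR)$ is the category of $cR$-modules in $\nuc(R)$. Let $C_0 = \bigoplus_\N\Z$ be the kernel of $\ev_\infty\colon C\to\Z$. It is generated by idempotents, so $\Z$ is an idempotent $C$-algebra. By Lemma \ref{lem-transport}, $R$ is an idempotent $cR$-algebra. Thus the fiber in the first claim is $F(\cN_0)$, where $\cN_0\subset\nuc(cR)$ consists of the modules $X$ with $(C_0\hot R)\otimes_{cR}X\simeq X$.

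By a \emph{matrix} we mean a $C$-bimodule $W = \bigoplus_{n,m\in\N}W_{nm}$, where the $W_{nm}$ are countable free abelian groups on which $C$ acts through $\ev_n$ on the left and through $\ev_m$ on the right. Matrices are projective on either side, and they form a monoidal category under $\otimes_C$ with unit $C_0$. By Lemma \ref{lem-transport}, this monoidal category acts on $\cN_0$ by the continuous $A$-linear functors $(W\hot R)\otimes_{cR}-$. By the same lemma, base change along $s$ is the action of the matrix $S = C\otimes_{s,C}C_0$, which has $\Z$ in the positions $(n,n+1)$ and zero elsewhere.

Let $W$ have $\Z$ in the positions $(n,m)$ with $m\ge n$, and zero elsewhere. Its transpose $W^t$ is right adjoint to it. The unit $C_0\to W^t\otimes_C W$ is given in position $(m,m)$ by the diagonal $\Z\to\bigoplus_{n\le m}\Z$, and the counit $W\otimes_C W^t\to C_0$ is given in position $(n,n)$ by the sum $\bigoplus_{m\ge n}\Z\to\Z$. Hence $W$ acts on $\cN_0$ by a strongly continuous functor, and it defines an endomorphism $w$ of $F(\cN_0)$. The isomorphisms of matrices
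\[
W\;\simeq\; C_0\oplus(S\otimes_C W)\;\simeq\; C_0\oplus(W\otimes_C S)
\]
give $(1-s)w = w(1-s) = 1$. \qed

\sssec{The second claim} For a sequence of natural numbers $a = (a_n)$ tending to infinity, the element $t^a = (t^{a_n})_n\in\m$ is not a zero divisor. Any finite subset of $\m$ lies in $t^a\m$, provided that $a$ grows slowly enough. So $\m$ is flat and $\m^2 = \m$, and $\Lambda/\m$ is an idempotent $\Lambda$-algebra. Since $\tau\m\simeq\m$ as a module, we have $\Lambda/\tau\m\otimes_\Lambda\Lambda/\m\simeq\Lambda/\m$. Comparing the two localization sequences, we obtain
\[
G(R';\tau\m)\;\simeq\;\fib\bigl(F(\nuc(R')_\m)\to F(\nuc(R')_\m\otimes_\Lambda\Lambda/\tau\m)\bigr) \;.
\]
By Lemma \ref{lem-excision}, it remains to show that $\m\otimes_\Lambda-$ kills the cofiber of $\Pi_0\to\Pi$.

Let $\mathfrak f\subset\m$ be the ideal of finitely supported sequences. Both $\mathfrak f\otimes_\Lambda\Pi_0$ and $\mathfrak f\otimes_\Lambda\Pi$ are $\bigoplus_\N R$, and the cofiber of $\Pi_0\to\Pi$ is $t$-complete. So this cofiber is also the cofiber of
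\[
(\Pi_0\otimes_\Lambda\Lambda/\mathfrak f)^\wedge_t\;\arr\;(\Pi\otimes_\Lambda\Lambda/\mathfrak f)^\wedge_t \;.
\]
Let $R'$ be either of these two $\Lambda/\mathfrak f$-algebras. Multiplication by $t$ is bijective on $\m/\mathfrak f$, while $\pi_0\Ga R'$ is derived $t$-complete. Hence $\m$ maps to zero in $\pi_0\Ga R'$, and it annihilates all homotopy groups of $R'$. As $\m$ is flat and $\m^2 = \m$, we get $\m\otimes_\Lambda R' = 0$. \qed

\ssec{Topological Hochschild homology} The proof of Theorem \ref{thm-thh} rests on a finiteness property of the ring $B_\Sph = \Hom(P,P)$.

\begin{lemma}\label{lem-thh-products}
For connective $B_\Sph$-bimodules $N_i$, $i\in\N$, the map
\[
\theta\colon\THH\Bigl(B_\Sph;\prod_i N_i\Bigr)\;\arr\;\prod_i\THH(B_\Sph;N_i)
\]
is an isomorphism.
\end{lemma}
\begin{proof}
Let $\cP\subset\Solid$ be the additive category of countable products of copies of $\Sph$. It is Morita equivalent to $B_\Sph$, and $\cP^\N$ is Morita equivalent to $\prod_\N B_\Sph$. An additive functor $f\colon\mathcal A\to\cP$ together with a bimodule map $M\to f^*N$ induces a map $\THH(\mathcal A;M)\to\THH(\cP;N)$. We use the following form of additivity.
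\begin{itemize}
\item[($*$)] The induced map does not change if $f$ is replaced by $f\oplus f'$ and the bimodule map is extended by zero.
\end{itemize}
Indeed, both maps factor through $\THH(\cP\times\cP;\pr_1^*N)$. On that spectrum, $\pr_1$ and $\oplus$ induce the same map, since both are left inverse to the isomorphism induced by the inclusion of the first factor.

Let $\Delta\colon\cP\to\cP^\N$ be the diagonal and $\pi\colon\cP^\N\to\cP$ the product functor. By Proposition \ref{prop-products}(2), the target of $\theta$ is $\THH(\cP^\N;\prod_i\pr_i^*N_i)$, and $\theta$ is induced by $\Delta$. Each $\pr_n$ is a direct summand of $\pi$, so we have extension by zero maps $\epsilon_n\colon\pr_n^*N_i\to\pi^*N_i$. The functor $\pi$ and the map $\prod_i\epsilon_i$ induce a map $\psi$ in the direction opposite to $\theta$. By ($*$), $\theta\psi = \id$.

Let $D$ be a set of pairs $(n,i)$ which contains finitely many pairs for each $i$. Let $u_D$ be the endomorphism of $\THH(\cP;\prod N_i)$ induced by the functor $\pi\Delta$ and by the bimodule map whose $i$-th component is
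\[
\sum_{n\,:\,(n,i)\in D}\epsilon_n\colon N_i\;\arr\;(\pi\Delta)^*N_i \;.
\]
Then $u_D$ is additive in disjoint unions, and $\psi\theta = u_{\{n=i\}}$. Splitting off the zeroth factor of $\pi\Delta$ and using ($*$), we get $u_{\{n=0\}} = \id$ and $u_{\{1\le n\le i\}} = u_{\{n<i\}}$. Therefore
\[
\psi\theta\;=\;u_{\{n\le i\}}-u_{\{n<i\}}\;=\;u_{\{n\le i\}}-u_{\{1\le n\le i\}}\;=\;\id \;. \qedhere
\]
\end{proof}

In the next lemma, the tensor product is taken over the discrete ring $B_R$. Over $\uB_R$, the statement would be a tautology.

\begin{lemma}\label{lem-coend}
For every solid ring $R$, the evaluation map $c_0R\otimes_{B_R}P_R\to R$ is an isomorphism in $\Solid$.
\end{lemma}
\begin{proof}
Since $P$ is a compact generator, $\Hom(P,Y)\otimes_{B_\Sph}P\simeq Y$ for all $Y\in\Solid$. For $Y = P_R$, this says $B_R\otimes_{B_\Sph}P\simeq P_R$. So it suffices to show that
\[
e_X\colon c_0X\otimes_{B_\Sph}P\;\arr\; X
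\]
is an isomorphism for every $X\in\Solid$. This holds for $X = \Sph$, because $c_0\Sph$ is the discrete spectrum $\Hom(P,\Sph)$. Both sides preserve colimits, so it remains to treat $X = P = \prod_\N\Sph$. We have
\[
\Hom(P,c_0X\otimes_{B_\Sph}P)\;\simeq\;\THH(B_\Sph;N(X)) \;, \qquad N(X) = \Hom(P,c_0X\otimes P) \;.
\]
The bimodule $N(\Sph)$ is connective, and $N(P)\simeq\prod_\N N(\Sph)$ by Lemma \ref{lem-prod-tensor}. By Lemma \ref{lem-thh-products}, the map $\Hom(P,e_P)$ is a product of copies of $\Hom(P,e_\Sph)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-thh}]
The algebra maps $B_R\to\uB_R$ and $Q_R\to\uQ_R$ induce an $S^1$-equivariant map
\[
\fib\bigl(\THH(B_R)\to\THH(Q_R)\bigr)\;\arr\;\Ga\fib\bigl(\THH^\bs(\uB_R)\to\THH^\bs(\uQ_R)\bigr) \;.
\]
The source is $\THH(\nuc(R))$ by (\ref{eq-calkin}), and the target is $\Ga\,\THH^\bs(R)$ by the localization sequence of section \ref{sssec-calkin}. Restricting to endomorphisms of the summand $R$ of $P_R$ shows that the map is compatible with the maps from $\THH(\Ga R)$.

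Both $B_R\to Q_R$ and $\uB_R\to\uQ_R$ are homological epimorphisms, and $\Ga$ preserves colimits. So our map is obtained by applying $\Ga$ to
\[
\THH^\bs(B_R;\uJ_R)\;\arr\;\THH^\bs(\uB_R;\uJ_R) \;.
\]
As $\uJ_R = P_R\otimes_R c_0R$, cyclic invariance identifies this with
\[
\THH^\bs(R;\,c_0R\otimes_{B_R}P_R)\;\arr\;\THH^\bs(R;\,c_0R\otimes_{\uB_R}P_R) = \THH^\bs(R) \;,
\]
which is an isomorphism by Lemma \ref{lem-coend}.
\end{proof}

\section{Adeles and higher local fields}

In this section, $A$ is of finite type over $\Z$.

\ssec{} We first compute the right hand side of Theorem \ref{thm-thh} for the rings of interest. Call a connective solid $A$-algebra $R$ \emph{$\HH$-\'etale} over $A$ if $R\to\HH^\bs(R/A)$ is an isomorphism. This property is stable under base change in $A$.

\begin{lemma}\label{lem-etale}
The class of $\HH$-\'etale $A$-algebras is closed under localization at multiplicative subsets of $A$, completion at ideals of $A$, and countable products. If $R$ is admissible and $\HH$-\'etale over $A$, then
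\[
\THH(A)\otimes_A\Ga R\;\simeq\;\THH(\nuc(R)) \;.
\]
\end{lemma}
\begin{proof}
The case of a localization is clear. For $t\in A$, the module $\HH^\bs(R^\wedge_t/A)$ is $t$-complete by Lemma \ref{lem-complete-tensor}, and modulo $t$ it agrees with $\HH^\bs(R/A)$. This settles completions.

For products, let $Z$ be the solid ring $\prod_\N\Z$. It is a direct factor of $Z\otimes_\Z Z = \prod_{\N\times\N}\Z$, so $\HH^\bs(Z/\Z) = Z$. Hence $\HH^\bs(\prod R_n/A)$ may be computed relative to $A\otimes_\Z Z$. For connective $A$-modules $M_n$, $N_n$, we have
\[
\Bigl(\prod M_n\Bigr)\otimes_{A\otimes_\Z Z}\Bigl(\prod N_n\Bigr)\;\simeq\;\Bigl(\prod M_n\otimes_\Z N_n\Bigr)\otimes_{A\otimes_\Z A}A\;\simeq\;\prod(M_n\otimes_A N_n) \;,
\]
by Lemma \ref{lem-prod-tensor} and because $A$ is almost perfect over $A\otimes_\Z A$. Products commute with geometric realizations of connective objects, so $\HH^\bs(\prod R_n/A)\simeq\prod\HH^\bs(R_n/A)$.

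Finally, $\THH(A)\otimes_A R\to\THH^\bs(R)$ is a map of connective $\THH(A)$-modules which becomes an isomorphism after base change to $\pi_0\THH(A) = A$. So it is an isomorphism, and Theorem \ref{thm-thh} applies.
\end{proof}

\ssec{The motive of the adeles} The formula (\ref{eq-adeles}) makes sense wherever one has a unit object, products, and operations $\lc(-)_\p$. Besides solid rings, we consider two such settings.

In $A$-linear dualizable categories, we use the unit $\Mod_A$, dualizable products, and
\[
\lc\CC_\p\;=\;\uhom^\dual_A(\cT_\p,\CC\otimes_A A_\p) \;,
\]
where $\cT_\p\subseteq\Mod_A$ is the category of $\p$-torsion modules. The resulting categories $\cK_{k_0\ldots k_m}$ are the terms of the adelic cube of \cite{Kim1}. In $\Mot_A$, we use the unit motive, products, and
\[
\lc M_\p\;=\;\lim_n M\otimes\U_A(A_\p/\p^n) \;.
\]
We denote the resulting motives by $M_{k_0\ldots k_m}$.

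\sssec{} Let $R = L_{k_0}\ldots L_{k_m}A$. Konovalov works with the category $\nuc(R,A_\bs)$ of nuclear objects among $R$-modules in $\Mod_{A_\bs}$. Those modules form a full subcategory of $D(R)$ closed under limits and colimits. By Corollary 2.3.4 of \cite{Kon}, $\nuc(R,A_\bs)$ is the localizing subcategory generated by $\uhom_{A_\bs}(\prod_\N A,R) = c_0R$. By Proposition \ref{prop-nuc}, it coincides with our $\nuc(R)$.

\begin{theorem}\label{thm-adeles}
Let $R = L_{k_0}\ldots L_{k_m}A$.
\begin{enumerate}
\item We have $\U_A(\nuc(R))\simeq M_{k_0\ldots k_m}$. In particular, $K(\nuc(R))\simeq\Hom(1,M_{k_0\ldots k_m})$.
\item There is a canonical strongly continuous $A$-linear functor $\nuc(R)\to\cK_{k_0\ldots k_m}$, and it is inverted by every finitary localizing invariant of $A$-linear categories.
\item We have $\THH(\nuc(R))\simeq\THH(A)\otimes_A\Ga R$.
\end{enumerate}
\end{theorem}
\begin{proof}
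The ring $A$ has countably many primes. So all products in (\ref{eq-adeles}) are countable, and all intermediate rings are connective and admissible. The first claim follows by induction from Theorem \ref{thm-main}, Proposition \ref{prop-closure}(1), and the monoidality of $\U_A$. The third follows from Lemma \ref{lem-etale}.

For the second, call a strongly continuous $A$-linear functor $\nuc(R')\to\CC$, with $R'$ connective and admissible, a \emph{comparison} if $\U_A$ inverts it. We start from $\nuc(A) = \Mod_A$ and check that each of the three operations produces comparisons from comparisons. For localizations, this is the monoidality of $\U_A$. For products, it follows from Theorem \ref{thm-main}(1) and section \ref{sssec-motives}(1).

Let $\nuc(R')\to\CC$ be a comparison, let $\cT$ be the category of torsion modules for an ideal $I$, and put $R'' = (R')^\wedge_I$. Lemma \ref{lem-excision}, applied to the local cohomology of $A$, gives $\nuc(R')\otimes_A\cT\simeq\nuc(R'')\otimes_A\cT$. The composite
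\[
\nuc(R'')\otimes_A\cT\;\simeq\;\nuc(R')\otimes_A\cT\;\arr\;\nuc(R')\;\arr\;\CC
\]
is adjoint to a functor $\nuc(R'')\to\uhom^\dual_A(\cT,\CC)$. Write $M'$, $M''$, $T$ for the motives of $\nuc(R')$, $\nuc(R'')$, $\cT$. By section \ref{sssec-motives}(2), this functor induces the map
\[
M''\;\arr\;\uhom(T,M'')\;\simeq\;\uhom(T,M')\;\simeq\;\uhom(T,\U_A(\CC)) \;.
\]
The middle isomorphism holds because $T\to1$ is an idempotent coalgebra and $T\otimes M'\simeq T\otimes M''$. The fiber of the first map is $\uhom(1/T,M'')$. By Theorem \ref{thm-main}(2), $M''$ is a limit of modules over the algebras $\U_A(A_n)$. Since $(1/T)\otimes\U_A(A_n) = 0$, the fiber vanishes.
\end{proof}

For an arbitrary scheme of finite type over $\Z$, the localizing invariants of nuclear modules over its adelic rings are finite limits of the ones just computed, by the Zariski descent of section 3.1 of \cite{Kon}.

\ssec{Higher local fields} Let $q$ be a power of a prime $p$. Define solid rings by $E_0 = \FF_q$ and $E_n = E_{n-1}[t_n]^\wedge_{t_n}[1/t_n]$. The underlying field of $E_n$ is $\FF_q((t_1))\ldots((t_n))$. Put
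\[
K^\tp_m(E_n)\;=\;K^M_m(\Ga E_n)\Big/\bigcap_{l\ge1}l\cdot K^M_m(\Ga E_n) \;.
\]
By a theorem of Fesenko \cite{Fes}, this agrees with Parshin's topological Milnor K-group. For a dualizable category $\CC$, we write $NK(\CC)$ for the complement of $K(\CC)$ in $K(\CC[t])$.

\begin{theorem}\label{thm-local}
For all $n\ge0$ and $m\in\Z$, there is a decomposition
\[
K_m(\nuc(E_n))\;\simeq\; K^\tp_m(E_n)\;\oplus\;\bigoplus_{j\ge2}K_j(\FF_q)^{\oplus\binom{n}{m-j}}\;\oplus\; N_m \;,
\]
in which the symbol map from $K^M_m(\Ga E_n)$ is the quotient map onto the first summand. The group $N_m$ is the $p$-primary torsion subgroup. It is a finite direct sum of groups $NK_j(\nuc(E_i))$ with $0<i<n$.
\end{theorem}

The case $n = 0$ is clear. Fix $n\ge1$, and write $t = t_n$, $k = \Ga E_{n-1}$, and $\CC = \nuc(E_{n-1})$. Let
\[
W\;=\;\lim_j K(k[t]/t^j,(t))
\]
be the limit of relative K-theory spectra of discrete rings. The induction step consists of two lemmas.

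\begin{lemma}\label{lem-splitting}
We have $K(\nuc(E_n))\simeq K(\CC)\oplus\Sigma K(\CC)\oplus W\oplus NK(\CC)$. The map to it from
\[
K(k((t)))\;\simeq\; K(k)\oplus\Sigma K(k)\oplus K(k[[t]],(t))
\]
is the direct sum of the natural maps to the first three summands.
\end{lemma}
\begin{proof}
Put $O = E_{n-1}[t]^\wedge_t$. By Lemma \ref{lem-excision}, the categories $\CC[t]$ and $\nuc(O)$ have the same $t$-torsion objects. So $K(\nuc(E_n))$ is the push-out of $K(\nuc(O))\leftarrow K(\CC[t])\to K(\CC[t^{\pm1}])$. The fundamental theorem gives
\[
K(\CC[t^{\pm1}])\;\simeq\; K(\CC[t])\oplus\Sigma K(\CC)\oplus NK(\CC) \;,
\]
where the middle summand is embedded by multiplication with the class of $t$. By Theorem \ref{thm-main},
\[
K(\nuc(O))\;\simeq\; K(\CC)\oplus\lim_j K(\CC[t]/t^j,(t)) \;.
\]
The push-out and the splittings are compatible with their counterparts for the discrete field $k$.

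It remains to see that $K(k[t]/t^j,(t))\to K(\CC[t]/t^j,(t))$ is an isomorphism. By (\ref{eq-calkin}) and \cite{DGM}, we may replace $K$ by $\TC$. By the K\"unneth formula, it then suffices to show $\THH(k)\simeq\THH(\CC)$. Let $A = \FF_q[t_1,\ldots,t_{n-1}]$. By induction and Lemma \ref{lem-etale}, $E_{n-1}$ is $\HH$-\'etale over $A$, so $\THH(\CC)\simeq\THH(A)\otimes_A k$. The elements $t_1,\ldots,t_{n-1}$ form a $p$-basis of $k$, so the cotangent complex of $k$ over $A$ vanishes, and $\THH(A)\otimes_A k\simeq\THH(k)$.
\end{proof}

Let $U^j_m\subset K^M_m(k((t)))$ be generated by the symbols with an entry in $1+t^jk[[t]]$, and put $U_m = U^1_m$. There is a standard decomposition
\[
K^M_m(k((t)))\;\simeq\; K^M_m(k)\oplus K^M_{m-1}(k)\oplus U_m \;.
\]
It is compatible with the decomposition of $K_m(k((t)))$ above, since in both theories the last summand is the kernel of $x\mapsto(\partial x,\partial(\{t\}\cdot x))$, where $\partial$ is the residue map. The following lemma is a form of the structure theory of Parshin and Kato.

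\begin{lemma}\label{lem-units}
The symbol map induces an isomorphism $U_m/\bigcap_l l\,U_m\simeq\pi_mW$, and this group has no $p$-torsion.
\end{lemma}
\begin{proof}
The spectrum $W$ is $p$-complete, being a limit of relative $\TC$ spectra of $\FF_p$-algebras. Since $[k:k^p]$ is finite, $W$ is the $p$-completion of $K(k[[t]],(t))$ by \cite{GH}. By \cite{GL}, the K-groups of a field of characteristic $p$ have no $p$-torsion and agree with the Milnor K-groups modulo $p^r$. So $\pi_mW\simeq\lim_r U_m/p^r$, and this group has no $p$-torsion. The group $U_m$ is divisible by integers prime to $p$, so the kernel of $U_m\to\pi_mW$ is $\bigcap_l l\,U_m$.

To prove surjectivity, assume $m\ge1$ and consider
\[
f\colon\bigoplus_{1\le i_1<\ldots<i_{m-1}\le n}(1+tk[[t]])\;\arr\; U_m \;, \qquad u\mapsto\{u,t_{i_1},\ldots,t_{i_{m-1}}\} \;.
\]
Its source is $p$-adically complete, so it suffices to show that $f$ is surjective modulo $p$. By section 1.3 of \cite{Kato}, there is a surjection $\Omega^{m-1}_k\oplus\Omega^{m-2}_k\to U^j_m/U^{j+1}_m$, which sends a form $a\dlog y_1\wedge\dlog y_2\wedge\ldots$ in the first summand to $\{1+at^j,y_1,y_2,\ldots\}$, and in the second summand to $\{1+at^j,y_1,y_2,\ldots,t\}$. The forms $\dlog t_i$, $i<n$, are a basis of $\Omega^1_k$. So $f$ maps $\bigoplus(1+t^jk[[t]])$ onto $U^j_m/U^{j+1}_m$. By successive approximation, for each $z\in U_m$ there is $u$ with $z-f(u)\in\bigcap_j U^j_m$.

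The map $\dlog\colon K^M_m(k((t)))/p\to\Omega^m_{k((t))}$ sends $U^j_m$ into the $t^jk[[t]]$-span of the wedge products of $\dlog t_1,\ldots,\dlog t_n$. Hence it kills $z-f(u)$. It is injective by Theorem 2.1 of \cite{BK}. Since $U_m$ is a direct summand, $z-f(u)\in p\,U_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Lemma \ref{lem-units} gives $K^\tp_m(E_n)\simeq K^\tp_m(E_{n-1})\oplus K^\tp_{m-1}(E_{n-1})\oplus\pi_mW$. The decomposition and the description of the symbol map now follow by induction from Lemma \ref{lem-splitting}, using $NK(\FF_q) = 0$. The first two summands have no $p$-torsion, by Lemma \ref{lem-units} and Quillen's computation of $K_*(\FF_q)$. The groups $NK_j$ of an $\FF_p$-linear category are $p$-primary torsion by \cite{Tab}, and this applies to $\nuc(E_i)$ through (\ref{eq-calkin}).
\end{proof}

The vanishing of all $N_m$ amounts to $\mathbb A^1$-invariance of K-theory for the categories $\nuc(E_i)$, $0<i<n$. For affinoid rings of good reduction, such invariance is the subject of \cite{Kim2}. We do not know whether it holds for $E_i$ when $i\ge2$.

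\end{document}
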